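\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\ranking}{\textsf{Ranking}\xspace}
\newcommand{\gmg}{\textsf{Greedy Matching Game}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{Ranking on Arbitrary Graphs:\\ A Short Proof via Two-for-One Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ranking algorithm orders the nodes of a graph at random and matches them
greedily in that order. Chan, Chen, Wu and Zhao proved that its performance ratio
on arbitrary graphs is at least $\frac{2(5-\sqrt7)}{9}\approx 0.523$. Their proof
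uses a six-rule relation between bad and good instances, followed by a duality
theory for continuous linear programs. Later work has raised the ratio by more
elaborate analyses, and has given a simple proof of the weaker ratio $0.505$.

We give a short, self-contained proof of the full theorem. Its core is one
deterministic counting lemma, which yields two differential inequalities that
integrate directly. There is no linear program and no computer calculation.
The proof also gives the slightly better ratio
$\frac23-\frac{2}{9\sqrt e}>0.5318$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In some matching markets, the only way to learn whether two participants are
compatible is to try the pair, and a successful trial is binding. The following
game, in the formulation of Chan, Chen, Wu and Zhao~\cite{CCWZ}, models this.

\medskip\noindent\gmg.
An algorithm sees the nodes of a fixed graph $G=(V,E)$, but none of its edges.
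It chooses an order in which to probe all pairs of nodes. A probed pair joins the
matching if it is an edge and both of its nodes are still unmatched. The
\emph{performance ratio} is the expected size of the resulting matching divided by
the size of a maximum matching of $G$.

\medskip
Every order produces a maximal matching, so ratio $0.5$ is automatic. The \ranking
algorithm, which goes back to Karp, Vazirani and Vazirani~\cite{KVV}, draws a
uniformly random order of the nodes and probes the pairs lexicographically. The main
theorem of~\cite{CCWZ} states that its ratio is at least $\frac{2(5-\sqrt7)}{9}$ on
every graph. The purpose of this paper is to prove that theorem in a few steps.

\subsection{Our Contribution and Techniques}

\begin{theorem}\label{th:ratio}
On every graph with at least one edge, the performance ratio of \ranking is at least
\[
\frac23-\frac{2}{9\sqrt e}\;>\;0.5318\;>\;\frac{2(5-\sqrt7)}{9}.
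\]
\end{theorem}

We take ranks in $(0,1)$ and, as usual, reduce to graphs with a perfect matching.
Let $z(t)$ be the probability that a random node is matched when its rank is $t$, and
let $Z(t)=\int_0^t z$. The ratio is then $Z(1)$.

\runin{(1) One Count for Both Constraints.}
Instead of relating many permutations to each other, we fix all ranks and a threshold
$t$, and count nodes. The familiar bound $1-z(t)\le Z(t)$ from the bipartite
analysis holds up to an error term, which counts certain nodes called
\emph{blockers}. We show that every blocker is a matched node of rank at most $t$,
and that it accounts for two such nodes, itself and one other. These two statements
give, respectively,
\[
(1-t)z(t)+2Z(t)\ge1
\qquad\text{and}\qquad
z(t)+\tfrac32Z(t)\ge1 .
\]
The first is the \emph{evolving} constraint of~\cite{CCWZ}. The second is their
\emph{boundary} constraint, extended from the last rank to all ranks. The count
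replaces both the mapping behind the former and the six rules and injectivity
analysis behind the latter.

\runin{(2) Integration in Place of Linear Programming.}
Since both constraints now hold at every $t$, and $z=Z'$, we simply integrate the
first on $[0,\frac23]$ and the second on $[\frac23,1]$. The monotone constraints,
the finite LP, its continuous relaxation and the dual solution are no longer needed.

\medskip
Section~\ref{sec:pre} proves the standard facts that we use.
Section~\ref{sec:count} contains the count, and Section~\ref{sec:ratio} the
integration. No outside result is assumed.

\subsection{Related Work}

\noindent\textbf{On Arbitrary Graphs.}
Aronson, Dyer, Frieze and Suen~\cite{ADFS} first beat $0.5$, with a different
randomized greedy algorithm. For \ranking, the ratio of~\cite{CCWZ} was improved to
$0.5268$ by Chan, Chen and Wu~\cite{CCW}, using continuous LPs with jump
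discontinuities. Derakhshan, Roghani, Saneian and Yu~\cite{DRSY} reached $0.5469$ by
gain sharing and a numerically solved factor-revealing LP. Derakhshan and
Yu~\cite{DY} reached $0.560$ by adding compensation payments to the gain sharing.
Our constant is smaller than these last two; our aim is simplicity. The same aim is
pursued in~\cite{Simple}, where a short count of independent sets gives $0.505$,
which falls short of the theorem of~\cite{CCWZ}.

\runin{Ideas from Earlier Analyses.}
Continuous ranks, with a threshold defined by deleting one node, are familiar from
Devanur, Jain and Kleinberg~\cite{DJK}; marginal positions play the same role
in~\cite{CCWZ}. The alternating path lemma is also standard. Versions with increasing
ranks appear in Huang et al.~\cite{Huang} and in~\cite{DRSY}. Our blockers are a
threshold variant of the nodes that have a \emph{victim} in~\cite{Huang}, and the
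name comes from~\cite{DY}.

Lemma~\ref{lemma:cross} is a threshold form of the principle behind an observation
of~\cite{CCW}, that a node with two unmatched neighbors stays matched when moved to
the last rank. The comparison of two neighbors in Lemma~\ref{lemma:two} adapts the
treatment of rule \textsf{R(6)} in~\cite{CCWZ}, and is related to the \emph{backups}
of~\cite{DRSY}. What we add is the count that combines these ideas within a single
run of the algorithm, at an arbitrary threshold.

\section{Preliminaries}\label{sec:pre}

\noindent\textbf{The \ranking algorithm.}
Each node $v$ draws an independent uniform \emph{rank} $\sigma(v)\in(0,1)$. We
discard the null event that two ranks coincide. Pairs are probed in increasing
lexicographic order of (smaller rank, larger rank). In particular, $\{v,w\}$ is
probed before $\{v,w'\}$ if and only if $\sigma(w)<\sigma(w')$.

Let $M$ be the resulting matching, and let $M_u$ be the matching obtained on $G-u$
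with the same ranks. Write $p(w)$ for the rank of the partner of $w$ in $M$, with
$p(w):=1$ if $w$ is unmatched. For $w\ne u$, define $p_u(w)$ in the same way
from $M_u$.

\begin{fact}[Greedy Choice]\label{fact:greedy}
If $\{v,w\}$ is an edge and $p(w)>\sigma(v)$, then $p(v)\le\sigma(w)$; in
particular, $v$ is matched. The same holds for $p_u$ in $G-u$.
\end{fact}

\begin{proof}
Since $p(w)>\sigma(v)$, the edge is rejected while $w$ is still unmatched. So $v$
was matched by an earlier probe.
\end{proof}

\begin{lemma}[Alternating Path]\label{lemma:path}
If $u$ is unmatched in $M$, then $M=M_u$. Otherwise the symmetric difference
$M\oplus M_u$ is a path $u=u_0,u_1,\dots,u_k$ whose edges alternate between $M$ and
$M_u$, starting with $M$. With the convention $\sigma(u_{k+1}):=1$, we have for
$1\le i\le k$
\begin{align}
p(u_i)=\sigma(u_{i-1})&<\sigma(u_{i+1})=p_u(u_i) &&\text{if $i$ is odd,}
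\label{eq:odd}\\
p_u(u_i)=\sigma(u_{i-1})&<\sigma(u_{i+1})=p(u_i) &&\text{if $i$ is even.}
\label{eq:even}
\end{align}
\end{lemma}

\begin{proof}
Let $D:=M\oplus M_u$. An edge $e\in D$ not containing $u$ is rejected by one of the
two runs, because that run has accepted an earlier edge $e'$ meeting $e$. The
matching that contains $e$ cannot contain $e'$, so $e'\in D$. Hence, from any edge of
$D$, we can keep stepping to an earlier adjacent edge of $D$ until we reach an edge
containing $u$.

If $u$ is unmatched, $D$ must therefore be empty. Otherwise $D$ is connected, its
degrees are at most two, and $u$ has degree one. So $D$ is an alternating path from
$u$. The steps from its last edge visit all its edges in turn, so the edges are
probed in their order along the path. This gives the inequalities. The equalities
just list the partners of $u_i$; the endpoint $u_k$ is matched in only one of the two
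matchings.
\end{proof}

\runin{Reduction to a Perfect Matching.}
By Lemma~\ref{lemma:path}, $|M_u|\le|M|$. Deleting, one at a time, the nodes missed
by a fixed maximum matching therefore cannot increase the ratio. We thus assume that
$G$ has $n$ nodes and a perfect matching, in which $u$ is paired with $u^*$.

\begin{definition}[$\theta_u$, $z$ and $Z$]
The \emph{marginal rank} of $u$ is $\theta_u:=\max\{p_u(w):\{u,w\}\in E\}$.
For $t\in[0,1]$, let $z(t):=\frac1n\sum_{u}\Pr[\theta_u>t]$ and
$Z(t):=\int_0^t z(s)\,ds$.
\end{definition}

\begin{lemma}[Marginal Rank]\label{lemma:marginal}
A node $u$ is matched in $M$ if and only if $\sigma(u)<\theta_u$.
\end{lemma}

\begin{proof}
If $u$ is matched, then $\sigma(u)<p_u(u_1)\le\theta_u$ by~\eqref{eq:odd}. If not,
then $M=M_u$, and Fact~\ref{fact:greedy} gives $p_u(w)=p(w)\le\sigma(u)$ for every
neighbor $w$ of $u$.
\end{proof}

Since $\theta_u$ is defined from $G-u$, it is independent of $\sigma(u)$.
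Conditioning on $\sigma(u)$ gives
\begin{equation}\label{eq:Z}
\sum_u\Pr[\sigma(u)\le t\text{ and $u$ is matched in $M$}]
=\sum_u\int_0^t\Pr[\theta_u>s]\,ds=nZ(t).
\end{equation}
In particular, the performance ratio is $Z(1)$.

\section{Counting Blockers to Form Constraints}\label{sec:count}

Fix the ranks and a threshold $t\in[0,1)$, and consider the sets
\begin{align*}
A&:=\{v:\sigma(v)\le t\text{ and $v$ is matched in $M$}\},\\
W&:=\{w:p(w)>t\},\\
B&:=\{u:\theta_u\le t\text{ and }u^*\in W\}.
\end{align*}
The nodes of $B$ are the \emph{blockers}. The nodes outside $W$ are exactly the
partners in $M$ of the nodes of $A$, so exactly $|A|$ nodes $u$ have $u^*\notin W$.
Consequently,
\begin{equation}\label{eq:basic}
|\{u:\theta_u\le t\}|\le|A|+|B|.
\end{equation}

\subsection{Two-for-One Counting: $|B|\le\frac12|A|$}

We first show that deleting a node moves at most one other node out of $W$.

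\begin{lemma}[One Crossing]\label{lemma:cross}
For each $u$, at most one node $w\in W\setminus\{u\}$ has $p_u(w)\le t$. If there
is such a node, then $p(u)\le t$.
\end{lemma}

\begin{proof}
Such a node has $p_u(w)\le t<p(w)$. By Lemma~\ref{lemma:path}, it is $u_i$ for an
even $i\ge2$ with $\sigma(u_{i-1})\le t<\sigma(u_{i+1})$. The sequence
$\sigma(u_1),\sigma(u_3),\dots$ is increasing. Hence $i$ is unique, and
$p(u)=\sigma(u_1)\le t$.
\end{proof}

\begin{lemma}[Two for One]\label{lemma:two}
We have $B\subseteq A$ and $2|B|\le|A|$.
\end{lemma}

\begin{proof}
Let each node of $A$ \emph{point} to its neighbor of smallest rank in $W$, if it has
a neighbor in $W$. Take $u\in B$. We show that two nodes of $A$, one of which is $u$,
point to $u^*$. This suffices, because different blockers have different nodes $u^*$.

Since $\theta_u\le t$, every neighbor $w$ of $u$ has $p_u(w)\le t$. This applies to
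$u^*\in W$, so Lemma~\ref{lemma:cross} shows that $p(u)\le t$, that is, $u\notin W$,
and that
\begin{equation}\label{eq:others}
p_u(w)>t\qquad\text{for all }w\in W\setminus\{u^*\}.
\end{equation}

\emph{The first node is $u$.} It is matched because $p(u)\le t<1$. By
Lemma~\ref{lemma:marginal}, $\sigma(u)<\theta_u\le t$, so $u\in A$.
By~\eqref{eq:others}, its only neighbor in $W$ is $u^*$.

\emph{The second node is the partner $v$ of $u^*$ in $M_u$.} It exists and has
$\sigma(v)\le t$ because $p_u(u^*)\le t$, and clearly $v\ne u$. Since
$p(u^*)>t\ge\sigma(v)$, Fact~\ref{fact:greedy} shows that $v$ is matched in $M$, so
$v\in A$. Any other neighbor $w\in W$ of $v$ has $p_u(w)>t\ge\sigma(v)$
by~\eqref{eq:others}. Fact~\ref{fact:greedy}, applied in $G-u$, then gives
$\sigma(u^*)=p_u(v)\le\sigma(w)$. So $v$ also points to $u^*$.
\end{proof}

\subsection{Taking Expectations}

\begin{lemma}[Two Constraints]\label{lemma:constraints}
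For every $t\in[0,1)$,
\begin{align}
(1-t)z(t)+2Z(t)&\ge1,\label{eq:first}\\
z(t)+\tfrac32Z(t)&\ge1.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:Z}, $\E|A|=nZ(t)$, so~\eqref{eq:basic} gives
\[
1-z(t)\le Z(t)+\tfrac1n\E|B|.
\]
The nodes $u$ with $\sigma(u)\le t<\theta_u$ lie in $A\setminus B$, by
Lemma~\ref{lemma:marginal} and the definition of $B$. By independence, their expected
number is $ntz(t)$. As $B\subseteq A$, we get $\frac1n\E|B|\le Z(t)-tz(t)$, which
proves~\eqref{eq:first}. As $2|B|\le|A|$, we also get
$\frac1n\E|B|\le\frac12Z(t)$, which proves~\eqref{eq:second}.
\end{proof}

\section{Bounding the Performance Ratio via Integration}\label{sec:ratio}

\begin{proof}[Proof of Theorem~\ref{th:ratio}]
Each $\theta_u$ is either $1$ or the rank of some node, so its distribution has no
atom in $[0,1)$. Thus $z$ is continuous and $Z'=z$ on $[0,1)$. Also, $Z$ is
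continuous on $[0,1]$ and $Z(0)=0$. By~\eqref{eq:first},
\[
\frac{d}{dt}\,\frac{Z(t)-\frac12}{(1-t)^2}
=\frac{(1-t)z(t)+2Z(t)-1}{(1-t)^3}\ge0 .
\]
Hence $Z(t)\ge\frac12-\frac12(1-t)^2$, and in particular $Z(\frac23)\ge\frac49$.
By~\eqref{eq:second},
\[
\frac{d}{dt}\Bigl[e^{3t/2}\bigl(Z(t)-\tfrac23\bigr)\Bigr]
=e^{3t/2}\bigl(z(t)+\tfrac32Z(t)-1\bigr)\ge0 .
\]
Comparing $t=1$ with $t=\frac23$, we conclude that the performance ratio is
\[
Z(1)\;\ge\;\frac23+e^{-1/2}\Bigl(\frac49-\frac23\Bigr)
\;=\;\frac23-\frac{2}{9\sqrt e}.\qedhere
\]
\end{proof}

\runin{Where the Earlier Constant Comes From.}
Suppose $r:=Z(1)<\frac23$, and weaken~\eqref{eq:second} to $z(t)\ge1-\frac32r$. Then
$r\ge t-\frac{t^2}{2}+(1-t)(1-\frac32r)$ for all $t\in[0,1)$. At $t=\frac32r$ this
reads $9r^2-20r+8\le0$, which gives $r\ge\frac{2(5-\sqrt7)}{9}$, exactly the bound
of~\cite{CCWZ}. The improvement in Theorem~\ref{th:ratio} thus comes from
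having~\eqref{eq:second} at every rank.

\end{document}
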